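\documentclass[letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Waff}{W_{\mathrm{aff}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\begin{document}

\title{\bf Moment Polytopes of Generalized Mirkovi\'c--Vilonen Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized MV cycle is the closure of a component of the intersection of an Iwahori orbit with a semi-infinite orbit in the affine flag variety. We prove, for every reductive group, Zhou's conjecture that these cycles, and the Iwahori MV cycles in the affine Grassmannian, are closures of GGMS strata. Each of them is therefore determined by its moment polytope, and we show how to read its dimension from the polytope. We also find a rank two condition, uniform in all types, which plays the role of the tropical Pl\"ucker relations. Every generalized MV cycle satisfies it, every solution defines a cycle, and this classifies the cycles of top dimension. An example for $SL_4$ shows that local conditions of this kind do not characterize the components of lower dimension.
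\end{abstract}

\tableofcontents

\section{Introduction}

A projective variety with a torus action has a moment polytope. The polytope usually forgets most of the geometry, but some varieties in representation theory can be rebuilt from it. We show here that this is so for a large class of subvarieties of the affine flag variety.

The model is the affine Grassmannian $Gr$ of a reductive group $G$. The cycles of Mirkovi\'c and Vilonen \cite{MV} index bases of the representations of the Langlands dual group. Anderson \cite{And} proposed to study them through their moment polytopes. Kamnitzer \cite{Kam} then proved two things. First, an MV cycle is the closure of a GGMS stratum, that is, of the set of points whose torus orbit has a given polytope. Second, the polytopes which occur are singled out by a condition on their $2$-faces.

In the affine flag variety $Fl$, the corresponding objects come from intersecting an Iwahori orbit with a semi-infinite orbit. These intersections control the nonemptiness and dimension of affine Deligne--Lusztig varieties \cite{GHKR}, and their points are described by folded alcove walks \cite{PRS}. The closures of their components are called generalized MV cycles. The same construction in $Gr$ gives the Iwahori MV cycles. Zhou \cite{Zhou} met both classes while studying the limits of MV cycles under Gaitsgory's central degeneration. That paper asks for an extension of Kamnitzer's theory to them, and ends with the conjecture that they are all closures of GGMS strata \cite[Conjecture 6.5]{Zhou}. It proves this for the generalized MV cycles of $SL_2$.

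More recent work has concentrated on counting. Schremmer \cite{Sch} decomposes such intersections into pieces indexed by paths in the double Bruhat graph. Sadhukhan \cite{Sad} matches certain longest paths with Demazure crystals. Our concern is the polytopes, and components of every dimension.

\subsection{Main results and future projects}

Write $I^x$ for an Iwahori orbit, and $S_w^y$, $w\in W$, for an orbit of $N_w(\mathcal K)$. Our first theorem proves Zhou's conjecture.

\begin{theorem}\label{introA}
Let $G$ be a connected reductive group over $\mathbb C$. Let $Z$ be a generalized MV cycle in $Fl$ or an Iwahori MV cycle in $Gr$. Then $Z$ is the closure of a GGMS stratum $\bigcap_{w\in W}S_w^{x_w}$, and this stratum is smooth and irreducible. Two such cycles with the same moment polytope are equal.
\end{theorem}

We prove this in every partial affine flag variety, and also for intersections of orbits of two Iwahori subgroups containing the torus (Theorem \ref{GGMSthm}).

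In the next three statements $G$ is semisimple and simply connected. The torus fixed points of $Fl$ are then the alcoves of a Euclidean space, and each vertex of a moment polytope lies inside an alcove. For an alcove $b$, let $I_b$ be the corresponding Iwahori subgroup. The link between Iwahori orbits and polytopes is metric.

\begin{prop}\label{introB}
Let $Z\subset Fl$ be an irreducible projective variety stable under the torus. For every alcove $b$, the moment polytope of $Z$ has a unique vertex $\varphi_Z(b)$ farthest from $b$. A general point of $Z$ lies in the $I_b$-orbit of this vertex.
\end{prop}

When $b$ crosses a wall, the farthest vertex either stays where it is or jumps to its mirror image in that wall. In the second case we speak of a \emph{fold}. A map on alcoves with this behavior is a \emph{folding} (Definition \ref{folddef}). We call a folding \emph{regular} if, around each facet of codimension two, its folds are covering relations in the Bruhat order of the local dihedral group (Definition \ref{regdef}).

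\begin{theorem}\label{introC}
Let $X=I^x\cap S_{w_0}^y$, and let $D$ be the convex hull of the fundamental alcove and the antidominant chamber at infinity. Consider the regular foldings $\varphi$ of $D$ which equal $x$ at the fundamental alcove and $y$ at infinity. Then:
\begin{enumerate}
\item Each such $\varphi$ is the restriction of $\varphi_Z$ for a canonically defined subvariety $Z=Z(\varphi)$ of $\overline X$. It is the closure of a smooth irreducible GGMS stratum.
\item Each component of $\overline X$ equals $Z(\varphi)$ for exactly one $\varphi$.
\item All minimal galleries from the fundamental alcove to a deep antidominant alcove cross the same number $f(\varphi)$ of folds. We have
\[\dim Z(\varphi)=\tfrac12\big(e_X+f(\varphi)\big),\]
where the integer $e_X$ depends only on $x$ and $y$ and is given by \eqref{eX}.
\end{enumerate}
In particular, the top-dimensional components of $X$ are in bijection with the regular foldings having the most folds.
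\end{theorem}

This classifies all Iwahori MV cycles, because the intersections in $Gr$ are equidimensional. In $Fl$ we also give a combinatorial sufficient condition for $Z(\varphi)$ to be a component. Kamnitzer's theorem suggests that every $Z(\varphi)$ should be one. That is false, and conditions at facets of higher codimension do not repair it.

\begin{theorem}\label{introD}
For $G=SL_4$ there is an irreducible intersection $I^x\cap S_{w_0}^y$ with two different regular foldings. For both of them, every fold is a covering relation around every facet, whatever its codimension.
\end{theorem}

Thus we do not obtain a combinatorial list of all components of lower dimension. Finding one is the main problem left open; see Question \ref{question}. It would also be interesting to describe the crystals of \cite{Sad} by operators on regular foldings.

Several ingredients come from earlier work. The decomposition in Section 4.1 is that of Curtis \cite{Cur}, which extends Deodhar's \cite{Deo}. See also the refined double strata of \cite{SSV} and the semi-infinite version in \cite{Sch}. We give a proof because we need a slightly more flexible form. Replacing semi-infinite orbits by orbits of distant Iwahori subgroups is a device used in \cite{GHKR}. Ehrig \cite{Ehr} studies MV polytopes through retractions of the building. The reduction to rank two by braid moves follows the plan of \cite{Kam}. Bruhat intervals also appear in the recent description of type A MV polytopes by Boretsky, Dykes and Kamnitzer \cite{BDK}.

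What makes the proof of Theorem \ref{introA} work is the choice of gallery. The alcove walks of \cite{PRS} follow a gallery ending at the moving point. We use a gallery joining the centers of the two orbits. It lies in the standard apartment, so by Proposition \ref{introB} the resulting pieces are unions of GGMS strata.

\subsection{Organization}

Section 2 fixes notation. Section 3 relates moment polytopes to foldings and proves Proposition \ref{introB}. Theorem \ref{introA} is proved in Section 4. Section 5 treats regular foldings, proves Theorem \ref{introC}, and works out the example of Theorem \ref{introD}. Section 6 returns to Demazure modules and the central degeneration.

\section{The affine flag variety and its orbits}

\subsection{Loop group and alcoves}

Let $k$ be an algebraically closed field, $\mathcal K=k((t))$ and $\mathcal O=k[[t]]$. All varieties and intersections carry the reduced structure. Let $G$ be semisimple and simply connected over $k$; reductive groups are treated in Remark \ref{reductive}. Fix a maximal torus $T$ and a Borel subgroup $B=TN$. Let $\Delta^+$ be the positive roots and $W$ the Weyl group, and put $N_w=wNw^{-1}$.

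Give $V=X_*(T)\otimes\mathbb R$ a $W$-invariant inner product, and let $C$ be the open dominant chamber. An affine root $\beta=\alpha+n$ is an affine function on $V$, with root subgroup $U_\beta=\{x_\alpha(ct^n):c\in k\}$. Its zero set is a \emph{wall} and $\{\beta>0\}$ is a \emph{half-apartment}. The affine Weyl group $\Waff=N_G(T)(\mathcal K)/T(\mathcal O)$ acts on $V$, with $t^\lambda$ translating by $-\lambda$.

Let $A_0\subset C$ be the fundamental alcove, let $I\subset G(\mathcal O)$ be the preimage of $B$, and let $Fl=G(\mathcal K)/I$. We use one letter $a$ for an element of $\Waff$, the alcove $aA_0$ and the $T$-fixed point $aI$. The group $I_a=aIa^{-1}$ contains $U_\beta$ exactly when $\beta>0$ on $a$.

Let $d(a,b)$ be the number of walls separating two alcoves. A gallery is minimal if and only if it crosses no wall twice. A set of alcoves is \emph{convex} if it is cut out by half-apartments. It then contains all minimal galleries between its members.

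\subsection{Iwahori orbits and semi-infinite orbits}

A \emph{center} is an alcove or one of the symbols $\infty_w$, $w\in W$. The group of the center $a$ is $I_a$, and the group of $\infty_w$ is $N_w(\mathcal K)$. Each orbit of the group of a center $c$ contains exactly one $T$-fixed point. We write $O_c^x$ for the orbit of $x$, and define $\rho_c\colon Fl\to \Waff$ by $z\in O_c^{\rho_c(z)}$. Thus
\[I^x=O_{A_0}^x,\qquad S_w^x=O_{\infty_w}^x.\]
A \emph{GGMS stratum} is a nonempty intersection $\bigcap_{w\in W}S_w^{x_w}$. A subset of $Fl$ is \emph{bounded} if it meets only finitely many $I$-orbits.

Let $\delta(gI,hI)\in\Waff$ be the relative position, defined by $g^{-1}h\in I\delta I$. Then $\rho_a(z)=a\,\delta(a,z)$. We use the following standard facts on the Bruhat decomposition; see \cite{AB, Kum}.

\begin{itemize}
\item[(F1)] Take the product, in a suitable order, of the $d(a,x)$ groups $U_\beta$ with $\beta>0$ on $a$ and $\beta<0$ on $x$. It maps isomorphically onto $O_a^x$ by $u\mapsto ux$. The fixed points in $\overline{O_a^x}$ are the $x'$ with $a^{-1}x'\le a^{-1}x$ in the Bruhat order.
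\item[(F2)] Let $\delta(z,g)=v$ and let $s$ be a simple reflection. The points $g'$ with $\delta(g,g')=s$ form an affine line. If $vs>v$, they all have $\delta(z,g')=vs$. If $vs<v$, exactly one has $\delta(z,g')=vs$, and the others have $\delta(z,g')=v$.
\item[(F3)] Let $b_0,\dots,b_m$ lie in this order on a minimal gallery. Consider the chains $(g_0=b_0,g_1,\dots,g_m)$ in $Fl$ with $\delta(g_{i-1},g_i)=b_{i-1}^{-1}b_i$. Taking the last term identifies the variety of chains with $O_{b_0}^{b_m}$.
\end{itemize}

An alcove is \emph{$M$-deep for $w$} if $\alpha>M$ on it for all $\alpha\in w\Delta^+$. We say ``deep'' when $M$ is large enough for the purpose at hand. The half-apartment $\{\alpha+n>0\}$ is said to contain $\infty_w$ if $\alpha\in w\Delta^+$.

For centers $c,c'$, let $[c,c']$ be the set of alcoves lying in every half-apartment that contains both. If $c,c'$ are alcoves, this is the union of the minimal galleries between them.

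\subsection{Generalized MV cycles}

Call a pair of centers $(c,c')$ \emph{admissible} if $c$ is an alcove, or if $(c,c')=(\infty_w,\infty_{ww_0})$ for some $w$. In the second case we call the pair \emph{opposite}, and $[c,c']$ consists of all alcoves.

\begin{definition}
A \emph{generalized MV cycle} for an admissible pair $(c,c')$ is an irreducible component of the closure of an intersection $X=O_c^x\cap O_{c'}^y$.
\end{definition}

We will see that $X$ is a variety of finite type. Orbits, GGMS strata and generalized MV cycles are defined in the same way in $Fl_J=G(\mathcal K)/P_J$, for any parahoric subgroup $P_J\supset I$. The pair $(A_0,\infty_{w_0})$ gives the generalized MV cycles of \cite{Zhou} in $Fl$, and the Iwahori MV cycles in $Gr$.

\begin{remark}\label{reductive}
Let $G'$ be connected reductive over $\mathbb C$, and let $G$ be the simply connected cover of its derived group. Each connected component of a partial affine flag variety of $G'$ is $G(\mathcal K)$-equivariantly isomorphic to some $Fl_J$. Fixed points, Iwahori orbits and semi-infinite orbits correspond. So it suffices to prove Theorem \ref{introA} for all the $Fl_J$.
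\end{remark}

\section{Moment polytopes and foldings}

Fix a rational point $p\in A_0$ and put $p_x=x(p)$ for $x\in\Waff$. The \emph{moment polytope} of a $T$-stable projective variety $Z\subset Fl$ is
\[\Pol(Z)=\conv\{p_x: x\in Z^T\}.\]
Up to sign and scale, this is the moment polytope for the ample line bundle determined by $p$. For $Fl_J$ we take $p$ in the facet of $A_0$ corresponding to $P_J$. In all cases $x\mapsto p_x$ is injective on fixed points.

\subsection{Foldings}

\begin{definition}\label{folddef}
A \emph{folding} of a convex set of alcoves $D$ is a map $\varphi\colon D\to\Waff$ with the following property. Suppose $b,b'\in D$ are adjacent across a wall $H$ and $\varphi(b)\ne\varphi(b')$. Then $H$ separates $\varphi(b)$ from $b$, and $\varphi(b')$ is the reflection of $\varphi(b)$ in $H$. Such a pair $\{b,b'\}$ is a \emph{fold}. A folding of a gallery is defined by the same condition on consecutive alcoves.
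\end{definition}

The condition is symmetric in $b$ and $b'$.

\begin{lemma}\label{pointfold}
For $z\in Fl$, the map $\varphi_z(b)=\rho_b(z)$ is a folding of the set of all alcoves.
\end{lemma}

\begin{proof}
Let $b'=bs$ and $x=\rho_b(z)$, so that $v=\delta(z,b)=x^{-1}b$. If $\delta(z,b')=vs$, then $\rho_{b'}(z)=x$. Otherwise (F2) gives $vs<v$ and $\delta(z,b')=v$. The inequality says that the wall between $b$ and $b'$ separates $x$ from $b$. The equality says that $\rho_{b'}(z)=bsb^{-1}x$.
\end{proof}

\begin{lemma}\label{far}
Let $\varphi$ be a folding of $D$, let $a,b\in D$, and let $q$ be a point of $a$. If $\varphi(b)\neq\varphi(a)$, then
\[|q-p_{\varphi(b)}|<|q-p_{\varphi(a)}|.\]
\end{lemma}

\begin{proof}
Follow a minimal gallery from $a$ to $b$. At each fold, the value of $\varphi$ is reflected from the side of the wall opposite to $a$ to the side containing $a$. This strictly decreases its distance from $q$.
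\end{proof}

\begin{lemma}\label{deep}
Let $w\in W$.
\begin{enumerate}
\item If $p_a-p_x\in\overline{wC}$, then $O_a^x\subset S_w^x$.
\item If $\Omega\subset Fl$ is bounded, there is $M$ such that $\rho_a=\rho_{\infty_w}$ on $\Omega$ whenever $a$ is $M$-deep for $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An affine root $\alpha+n$ occurring in (F1) has $\alpha(p_a-p_x)>0$. Hence $\alpha\in w\Delta^+$.

(2) By Lemma \ref{far} with $a=A_0$, the foldings $\varphi_z$, $z\in\Omega$, take their values in one finite set. Their folds therefore lie on finitely many walls. For large $M$, none of these walls separates two $M$-deep alcoves. The $M$-deep alcoves form a convex set, so each $\varphi_z$ is constant on it.

Write $z=ux$ with $u\in N_w(\mathcal K)$ and $x=\rho_{\infty_w}(z)$. Then $u\in I_a$ for all sufficiently deep $a$. So the constant value is $x$.
\end{proof}

\subsection{The farthest vertex}

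\begin{prop}\label{farthest}
Let $z\in Fl$. The values of $\varphi_z$ are exactly the elements $x_w=\rho_{\infty_w}(z)$, $w\in W$. For any point $q$ of an alcove $a$, the value $\varphi_z(a)$ is the unique element $x$ of $\{x_w\}$ maximizing $|q-p_x|$.

Consequently every $\rho_a$ is constant on every GGMS stratum, and GGMS strata are bounded and locally closed.
\end{prop}

\begin{proof}
Each $\rho_a(z)$ is some $x_w$ by Lemma \ref{deep}(1). Each $x_w$ is some $\rho_a(z)$ by Lemma \ref{deep}(2). The second assertion is now Lemma \ref{far}, and it expresses $\rho_a(z)$ through the $x_w$. Taking $a=A_0$, we see that a GGMS stratum is bounded. By Lemma \ref{deep}, it equals $\bigcap_w O_{a_w}^{x_w}$ with $a_w$ deep for $w$. So it is locally closed.
\end{proof}

Let $Z\subset Fl$ be an irreducible $T$-stable projective variety. It meets finitely many GGMS strata, so exactly one of them meets it in a dense open subset. We call this the \emph{generic stratum} of $Z$. In general it is not contained in $Z$. We write $\rho_c(Z)$ and $\varphi_Z$ for the common values of $\rho_c(z)$ and $\varphi_z$ on it.

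These notions descend along the projection $\pi\colon Fl\to Fl_J$, which is smooth with irreducible fibers. The fiber over a fixed point $x$ is cut into finitely many locally closed pieces by the orbits for a center $c$. One orbit, say $O_c^{\tilde x}$, meets it in a dense open subset. By homogeneity, $O_c^{\tilde x}$ is open and dense in every fiber over $O_c^x$. We call it the \emph{generic lift} of $O_c^x$. For $Z\subset Fl_J$, the generic stratum of $\pi^{-1}(Z)$ is thus an intersection of generic lifts. It maps onto a GGMS stratum of $Fl_J$, the generic stratum of $Z$.

The next statement is well known; compare \cite[Section 2]{Kam} and \cite[Section 3.2]{Zhou}.

\begin{lemma}\label{vertices}
Let $Z\subset Fl_J$ be an irreducible $T$-stable projective variety with generic stratum $\bigcap_wS_w^{x_w}$. Then $p_{x_w}$ is the unique point of $\Pol(Z)$ minimizing $\langle\xi,\cdot\rangle$ for all $\xi\in wC$. Hence the $p_{x_w}$ are the vertices of $\Pol(Z)$, and $\Pol(Z)$ determines the generic stratum.
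\end{lemma}

\begin{proof}
A cocharacter in $wC$ contracts $S_w^{x_w}$ to $x_w$, so $x_w\in Z$. Suppose first that $Fl_J=Fl$, and let $x\in Z^T$. For $a$ deep for $w$ we have $Z\subset\overline{O_a^{x_w}}$. By (F1), $x$ is obtained from $x_w$ by a sequence of reflections, each in a wall separating the current alcove from $a$. Thus $|q-p_x|\le|q-p_{x_w}|$ for $q\in a$. Letting $q$ go to infinity in the direction $\xi\in wC$ gives
\[\langle\xi,p_x-p_{x_w}\rangle\ge0 .\]
By continuity this holds for every $p$ in the closure of $A_0$. Applying it to $\pi^{-1}(Z)$ gives the same inequality in $Fl_J$. The minimizer is unique because $wC$ is open.
\end{proof}

Proposition \ref{introB} follows from Proposition \ref{farthest} and Lemma \ref{vertices}.

\section{Generalized MV cycles and GGMS strata}

\subsection{Decomposition along a gallery}

Fix an admissible pair $(c,c')$ and an intersection $X=O_c^x\cap O_{c'}^y$ in $Fl$.

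The set $X$ is bounded. This is clear if $c$ is an alcove. For an opposite pair and $z\in X$, apply Lemma \ref{vertices} to $\overline{Tz}$. Every value $v$ of $\varphi_z$ satisfies $\langle\xi,p_x\rangle\le\langle\xi,p_v\rangle\le\langle\xi,p_y\rangle$ for all $\xi\in wC$. This leaves finitely many possibilities for $v$.

Put $a=c$ if $c$ is an alcove, and let $a$ be deep for $w$ if $c=\infty_w$. Choose $a'$ from $c'$ in the same way. We say that $(a,a')$ \emph{approximates} $(c,c')$. By Lemma \ref{deep}, for sufficient depth we have
\begin{equation}\label{approx}
X=O_a^x\cap O_{a'}^y .
\end{equation}
In particular, $X$ is a variety of finite type. Define
\begin{equation}\label{eX}
e_X=d(a,x)+d(a',y)-d(a,a').
\end{equation}
This does not depend on the deep alcoves chosen. Indeed, for a fixed alcove $u$, the difference $d(a',y)-d(a',u)$ is a signed count of the walls between $u$ and $y$, and the signs are the same for all deep $a'$. Take $u=a$ if $c$ is an alcove. For an opposite pair take $u=x$, and use $d(a,a')=d(a,x)+d(x,a')$.

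\begin{prop}\label{chain}
Let $b_0,\dots,b_m$ be alcoves lying in this order on a minimal gallery, not necessarily consecutively. Let $x_0,\dots,x_m\in\Waff$, and put
\[Y=\bigcap_{i=0}^mO_{b_i}^{x_i},\qquad F_i=\{g\in O_{b_{i-1}}^{b_i}:\delta(x_{i-1},g)=x_i^{-1}b_i\}.\]
Then there is an isomorphism
\[Y\times\mathbb A^{n}\cong F_1\times\dots\times F_m\times\mathbb A^{n'},\qquad n'-n=d(b_0,x_0)-d(b_0,b_m).\]
\end{prop}

\begin{proof}
Let $E_j$ be the variety of chains $(g_0=b_0,g_1,\dots,g_j)$ with
\[\delta(g_{i-1},g_i)=b_{i-1}^{-1}b_i,\qquad \delta(x_0,g_i)=x_i^{-1}b_i\qquad(1\le i\le j).\]
Let $\nu\in N_G(T)(\mathcal K)$ represent $x_0x_{j-1}^{-1}$. The last term $g_{j-1}$ of a chain in $E_{j-1}$ lies in the $I_{x_0}$-orbit of $\nu b_{j-1}$. By (F1) there is a morphism $\tau$ from this orbit to $I_{x_0}$ with $\tau(g)\nu b_{j-1}=g$. The element $\tau(g_{j-1})\nu$ carries $b_{j-1}$ to $g_{j-1}$ and $x_{j-1}$ to $x_0$. It therefore carries $F_j$ onto the set of possible $g_j$. Hence $E_j\cong E_{j-1}\times F_j$, and $E_m\cong\prod_iF_i$.

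By (F3) we may regard $E_m$ as a subvariety of $O_{b_0}^{b_m}$. Let $U$ be the quotient of the pro-unipotent radical of $I_{b_0}$ by a congruence subgroup acting trivially on $O_{b_0}^{x_0}$ and on all the $O_{b_0}^{b_i}$. Since $\delta(ux_0,b_i)=\delta(x_0,u^{-1}b_i)$, inversion gives an isomorphism
\[\{u\in U:ux_0\in Y\}\cong\{u\in U:ub_m\in E_m\}.\]
Both orbit maps have sections by (F1). So the left side is $Y\times \mathrm{Stab}_U(x_0)$ and the right side is $E_m\times\mathrm{Stab}_U(b_m)$. The sections also show that the two stabilizers are smooth and connected. Being unipotent, they are affine spaces. Their dimensions are $\dim U-d(b_0,x_0)$ and $\dim U-d(b_0,b_m)$.
\end{proof}

\begin{corollary}[compare \cite{Cur}]\label{cells}
Let $\Gamma=(b_0,\dots,b_m)$ be a minimal gallery from $a$ to $a'$. Then $X$ is the disjoint union of the varieties
\[Y(\Gamma,\psi)=\bigcap_{i=0}^mO_{b_i}^{\psi(b_i)},\]
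where $\psi$ runs over the finitely many foldings of $\Gamma$ with $\psi(a)=x$ and $\psi(a')=y$. Each of them is nonempty, smooth and irreducible. If $\psi$ has $f$ folds, then
\[\dim Y(\Gamma,\psi)=\tfrac12(e_X+f).\]
\end{corollary}

\begin{proof}
The decomposition follows from \eqref{approx} and Lemma \ref{pointfold}. Put $x_i=\psi(b_i)$ and $\epsilon_i=d(b_i,x_i)-d(b_{i-1},x_{i-1})$. By (F2) there are three kinds of steps:
\begin{itemize}
\item $x_i=x_{i-1}$ lies on the side of $b_{i-1}$. Then $F_i\cong\mathbb A^1$ and $\epsilon_i=1$.
\item $x_i=x_{i-1}$ lies on the side of $b_i$. Then $F_i$ is a point and $\epsilon_i=-1$.
\item The step is a fold. Then $F_i\cong\mathbb G_m$ and $\epsilon_i=0$.
\end{itemize}
Summing over the steps, we get
\begin{equation}\label{sumF}
\sum_i\dim F_i=\tfrac12\big(m+d(b_m,x_m)-d(b_0,x_0)+f\big).
\end{equation}
Now apply Proposition \ref{chain}.
\end{proof}

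\subsection{Proof of the conjecture}

\begin{prop}\label{cellGGMS}
The generic stratum of $\overline{Y(\Gamma,\psi)}$ is a dense open subset of $Y(\Gamma,\psi)$.
\end{prop}

\begin{proof}
The variety $Y=Y(\Gamma,\psi)$ is irreducible and $T$-stable. The generic stratum $\Sigma$ of its closure meets $Y$ in a dense open subset. By Proposition \ref{farthest}, each $\rho_{b_i}$ is constant on $\Sigma$. Its value must be $\psi(b_i)$, and so $\Sigma\subset Y$.
\end{proof}

\begin{theorem}\label{GGMSthm}
Let $Z\subset Fl_J$ be a generalized MV cycle for any admissible pair of centers. Then the generic stratum of $Z$ is a smooth dense open subset of $Z$. In particular, $Z$ is the closure of an irreducible GGMS stratum and is determined by $\Pol(Z)$.
\end{theorem}

\begin{proof}
Suppose first that $Fl_J=Fl$. By Corollary \ref{cells}, $\overline X$ is a finite union of the irreducible closed sets $\overline{Y(\Gamma,\psi)}$. So $Z$ is one of them, and Proposition \ref{cellGGMS} applies.

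In general, let $Z$ be a component of $\overline X$, where $X=O_c^x\cap O_{c'}^y\subset Fl_J$. The intersection of the two generic lifts is dense in every fiber of $\pi$ over $X$. Its closure is therefore $\pi^{-1}(\overline X)$, and $\pi^{-1}(Z)$ is a generalized MV cycle in $Fl$.

By the first case, the generic stratum $\tilde\Sigma$ of $\pi^{-1}(Z)$ is a smooth dense open subset of $\pi^{-1}(Z)$. It maps onto the generic stratum $\Sigma$ of $Z$, so $\Sigma\subset Z$. Since $\pi^{-1}(Z)\to Z$ is smooth, $\Sigma$ is open in $Z$ and smooth. The last assertion follows from Lemma \ref{vertices}.
\end{proof}

Together with Remark \ref{reductive}, this proves Theorem \ref{introA}.

\section{Regular foldings}

We keep the admissible pair $(c,c')$ and the intersection $X=O_c^x\cap O_{c'}^y\subset Fl$. A folding $\varphi$ of $[c,c']$ \emph{goes from $x$ to $y$} if $\varphi(a)=x$ and $\varphi(a')=y$ for all sufficiently deep approximating pairs $(a,a')$. For such pairs, $[a,a']\subset[c,c']$. Moreover, a wall separating $a$ from $a'$ has $c$ on the side of $a$.

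\subsection{The rank two condition}

The \emph{star} of a facet $\sigma$ is the set of alcoves whose closure contains $\sigma$. The reflections in the walls through $\sigma$ generate a finite Coxeter group $W_\sigma$.

Suppose that the star lies in $[c,c']$. Then every wall through $\sigma$ separates $c$ from $c'$. Let $b_\sigma$ be the alcove of the star lying on the side of $c$ of all these walls, and let $b_\sigma^*$ be the opposite alcove. Define the \emph{level} of an alcove $v$ by
\[h_\sigma(v)=\#\{\text{walls through $\sigma$ separating $v$ from $b_\sigma$}\}.\]
This is the length function of $W_\sigma$, applied to the $W_\sigma$-chamber containing $v$. On a minimal gallery from $b_\sigma$ to $b^*_\sigma$, each fold reflects the value in a wall separating it from $b_\sigma$. So each fold strictly lowers the level.

\begin{definition}\label{regdef}
A folding $\varphi$ of $[c,c']$ is \emph{regular at $\sigma$} if
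\[|h_\sigma(\varphi(b))-h_\sigma(\varphi(b'))|=1\]
for every fold $\{b,b'\}$ in the star of $\sigma$. It is \emph{regular} if this holds at every facet of codimension two whose star lies in $[c,c']$.
\end{definition}

The condition is empty when $W_\sigma$ has type $A_1\times A_1$. In type $A_2$ it forbids one thing only: a fold from level $3$ to level $0$.

\begin{lemma}\label{local}
Let $\Gamma$ be a minimal gallery from $a$ to $a'$ passing through $b=b_\sigma$ and $b^*=b_\sigma^*$. Let $\psi$ be a folding of $\Gamma$ from $x$ to $y$. Define $Y^+\supset Y(\Gamma,\psi)$ by dropping the conditions at the alcoves strictly between $b$ and $b^*$. Then $Y^+$ is an irreducible subvariety of $X$. Moreover, $Y(\Gamma,\psi)$ is dense in $Y^+$ if and only if every fold of $\psi$ between $b$ and $b^*$ lowers $h_\sigma$ by exactly one.
\end{lemma}

\begin{proof}
Write $u=\psi(b)$, $v=\psi(b^*)$, $m=d(b,b^*)$ and $h=h_\sigma$. Apply Proposition \ref{chain} to $Y^+$. The factors are those for $Y(\Gamma,\psi)$, except that the $m$ factors between $b$ and $b^*$ are replaced by
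\[F=\{g\in O_b^{b^*}:\delta(u,g)=v^{-1}b^*\}.\]
This is nonempty because $Y^+$ is.

The orbit $R$ of $b$ under the parahoric subgroup of $\sigma$ is a finite flag variety, and $O_b^{b^*}$ is open in $R$. Let $\bar u$ and $\bar v$ be the alcoves of the star lying in the same $W_\sigma$-chambers as $u$ and $v$. The gate property \cite[Section 5.3]{AB} says that
\[\delta(u,g)=\delta(u,\bar u)\,\delta(\bar u,g)\qquad(g\in R),\]
with lengths adding. Since $v\in W_\sigma u$, we have $\delta(u,\bar u)=\delta(v,\bar v)$. So the condition defining $F$ reads $\delta(\bar u,g)=\bar v^{-1}b^*$.

Thus $F$ is open in a Schubert cell of $R$. It is irreducible, of dimension $d(\bar v,b^*)=m-h(v)$. It follows that $Y^+$ is irreducible.

Let $f$ be the number of folds between $b$ and $b^*$. We have
\[d(b^*,v)-d(b,u)=(m-h(v))-h(u).\]
By \eqref{sumF}, the $m$ replaced factors have total dimension $m-\frac12(h(u)+h(v)-f)$. So the codimension of $Y(\Gamma,\psi)$ in $Y^+$ is
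\[\tfrac12\big(h(u)-h(v)-f\big).\]
Each fold lowers $h$ by at least one, and the lemma follows.
\end{proof}

\subsection{Cycles attached to regular foldings}

\begin{theorem}\label{regthm}
Let $\mathcal R$ be the set of regular foldings of $[c,c']$ from $x$ to $y$.
\begin{enumerate}
\item Let $\varphi\in\mathcal R$. The variety $Z(\varphi)=\overline{Y(\Gamma,\varphi)}$ is the same for all sufficiently deep approximating pairs $(a,a')$ and all minimal galleries $\Gamma$ from $a$ to $a'$. It is the closure of a smooth irreducible GGMS stratum, and $\varphi_{Z(\varphi)}=\varphi$ on $[c,c']$.
\item All these galleries cross the same number $f(\varphi)$ of folds, and
\[\dim Z(\varphi)=\tfrac12(e_X+f(\varphi)).\]
\item Every irreducible component of $\overline X$ is $Z(\varphi)$ for a unique $\varphi\in\mathcal R$.
\item Let $\varphi\in\mathcal R$. Suppose that there is no $\varphi'\in\mathcal R$ with $f(\varphi')>f(\varphi)$ and $b^{-1}\varphi(b)\le b^{-1}\varphi'(b)$ for all $b\in[c,c']$. Then $Z(\varphi)$ is a component of $\overline X$.
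\end{enumerate}
In particular, $X$ is nonempty if and only if $\mathcal R$ is. The top-dimensional components of $X$ are in bijection with the elements of $\mathcal R$ maximizing $f$.
\end{theorem}

\begin{proof}
(1) First fix $(a,a')$. By the theorem of Matsumoto and Tits, any two minimal galleries from $a$ to $a'$ are connected by braid moves. So let $\Gamma$ and $\Gamma'$ differ by one move. They agree except between $b_\sigma$ and $b_\sigma^*$, where $\sigma$ is a facet of codimension two whose star lies in $[a,a']$. Lemma \ref{local} gives the same variety $Y^+$ for both galleries. Since $\varphi$ is regular, $Y(\Gamma,\varphi)$ and $Y(\Gamma',\varphi)$ are both dense in it.

Hence $Z=\overline{Y(\Gamma,\varphi)}$ does not depend on $\Gamma$. Every $b\in[a,a']$ lies on some $\Gamma$, so $\varphi_Z=\varphi$ on $[a,a']$.

Next let $(a_1,a_1')$ be a much deeper approximating pair, so that $a_1,a,a',a_1'$ lie in this order on a minimal gallery. Extend $\Gamma$ to a minimal gallery $\Gamma_1$ from $a_1$ to $a'_1$. The added alcoves are all deep. At each of them, both $\varphi$ and all the $\varphi_z$, $z\in X$, take the value $x$ or $y$, according to the end. So $Y(\Gamma_1,\varphi)=Y(\Gamma,\varphi)$.

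Any two pairs can be compared with a common much deeper pair. Therefore $Z$ does not depend on $(a,a')$. Each alcove of $[c,c']$ lies in $[a,a']$ for deep enough pairs, so $\varphi_Z=\varphi$ on $[c,c']$. The assertion about the GGMS stratum follows from Proposition \ref{cellGGMS} and Corollary \ref{cells}.

(2) This follows from (1) and the dimension formula of Corollary \ref{cells}.

(3) Let $Z$ be a component and let $\varphi$ be the restriction of $\varphi_Z$ to $[c,c']$. It goes from $x$ to $y$. For each $\Gamma$, the irreducible variety $Y(\Gamma,\varphi)\subset X$ contains a dense subset of $Z$. Hence its closure is $Z$.

Let $\sigma$ have codimension two, with star in $[c,c']$, and consider a fold in this star. Choose $(a,a')$ so that the star lies in $[a,a']$. The walls through $\sigma$ have $a,b_\sigma$ on one side and $b_\sigma^*,a'$ on the other. No other wall separates $b_\sigma$ from $b_\sigma^*$. So there is a minimal gallery $\Gamma$ through $a,b_\sigma,b_\sigma^*,a'$ which contains the given fold.

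In Lemma \ref{local} we have $Y(\Gamma,\varphi)\subset Y^+\subset X$, with $Y^+$ irreducible. Since $Z$ is a component, $Y(\Gamma,\varphi)$ is dense in $Y^+$. The fold therefore changes the level by one. Thus $\varphi\in\mathcal R$ and $Z=Z(\varphi)$. Uniqueness follows from (1).

(4) If $Z(\varphi)$ is not a component, it is properly contained in some $Z(\varphi')$, by (3). Then $f(\varphi')>f(\varphi)$ by (2). For each $b\in[c,c']$, the orbit $O_b^{\varphi(b)}$ meets the closure of $O_b^{\varphi'(b)}$. This gives the Bruhat inequalities.
\end{proof}

Theorem \ref{introC} is the case $(c,c')=(A_0,\infty_{w_0})$.

For an opposite pair, a folding of $[c,c']$ is defined on all alcoves, and the theorem becomes a statement about whole polytopes. By Proposition \ref{introB}, the vertices of $\Pol(Z(\varphi))$ are exactly the points $p_{\varphi(b)}$. The generic stratum of $Z(\varphi)$ is $\{z:\varphi_z=\varphi\}$.

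\begin{example}
Let $G=SL_2$, and identify $V$ with $\mathbb R$ so that the walls are the integers and $C=\mathbb R_{>0}$. A folding has at most one fold, and regularity is automatic. So $S_e^x\cap S_{w_0}^y$ is nonempty exactly when $y=x$, or $y$ is a reflection of $x$ lying to the right of $x$. In the second case it is irreducible of dimension $\frac12(d(x,y)+1)$. This recovers \cite[Corollary 5.3]{Zhou}.
\end{example}

\subsection{Main example: a regular folding which gives no component}

We now prove Theorem \ref{introD}. Let $G=SL_4$, with simple reflections $s_1,s_2,s_3$. Let $\alpha=v_1-v_2$ and $\gamma=v_3-v_4$ be the two orthogonal simple roots. Let $r_\alpha,r_\gamma$ be the reflections in the walls $\alpha=1$ and $\gamma=1$, and put
\[Q=\{\alpha>1,\ \gamma>1\}\subset V,\qquad g=x_\alpha(t^{-1})\,x_\gamma(t^{-1}).\]
For an alcove $b$, let $r_b$ be the element of $\{1,r_\alpha,r_\gamma,r_\alpha r_\gamma\}$ which carries $b$ into $Q$. Let $w_bC$ be the Weyl chamber containing $r_bb$. We regard $G/B$ as the fiber of $Fl\to Gr$ over the base point.

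\medskip\noindent\emph{Step 1: the folding of $gF$.} We claim that for every flag $F\in G/B$,
\begin{equation}\label{exfold}
\varphi_{gF}(b)=r_b\,\rho_{\infty_{w_b}}(F).
\end{equation}
If $\alpha>1$ on $b$, then $x_\alpha(t^{-1})\in I_b$. If $\alpha<1$ on $b$, use the identity
\[x_\alpha(t^{-1})=x_{-\alpha}(t)\,\dot r_\alpha\,x_{-\alpha}(t),\]
where $\dot r_\alpha$ represents $r_\alpha$. Here $x_{-\alpha}(t)$ lies in $I_b$ and acts trivially on $G/B$. The same holds for $\gamma$, and the two copies of $SL_2$ commute. So $gF\in I_b\dot r_bF$, and $\rho_b(gF)=r_b\,\rho_{r_bb}(F)$. Finally $N_{w_b}(k)\subset I_{r_bb}$, so $\rho_{r_bb}=\rho_{\infty_{w_b}}$ on $G/B$. This proves \eqref{exfold}.

\medskip\noindent\emph{Step 2: regularity.} Take the pair $(\infty_e,\infty_{w_0})$. We show that $\varphi=\varphi_{gF}$ is regular at every facet $\sigma$, for every $F$. The level $h_\sigma(v)$ counts the affine roots which vanish on $\sigma$, have linear part in $\Delta^+$, and are negative on $v$. Let $\{b,b'\}$ be a fold in the star of $\sigma$, on a wall $H$.

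Suppose that $H$ is the wall $\alpha=1$. Since $\alpha$ is simple, $r_\alpha$ permutes the affine roots other than $\alpha-1$ which vanish on $\sigma$ and have positive linear part. So the level changes by one. The wall $\gamma=1$ is treated in the same way.

Otherwise $r_b=r_{b'}$. By \eqref{exfold}, both $\varphi(b)$ and $\varphi(b')$ lie in $r_bW$. Their closures contain the point $o=r_b(0)$, and so does every wall separating them. Now $r_b$ carries the walls through both $\sigma$ and $o$ to linear walls through a point of $\overline Q$. At such a point $v_1>v_2$ and $v_3>v_4$, so no three coordinates are equal. These walls are therefore pairwise orthogonal. Hence $H$ is the only wall through $\sigma$ separating $\varphi(b)$ from $\varphi(b')$, and again the level changes by one.

\medskip\noindent\emph{Step 3: an irreducible intersection.} For deep dominant $b$ we have $r_b=1$ and $w_b=e$. For deep antidominant $b$ we have $r_b=r_\alpha r_\gamma$ and $w_b=u$, where $u=s_1s_3w_0$. Let $\Omega\subset G/B$ be the set of flags opposite to both $B$ and $uBu^{-1}$. In Pl\"ucker coordinates it is given by
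\[P_4\,P_{34}\,P_{234}\,P_2\,P_{12}\,P_{124}\ne0.\]
By \eqref{exfold},
\[g\Omega\subset X=S_e^{x}\cap S_{w_0}^{y},\qquad x=w_0,\qquad y=r_\alpha r_\gamma s_1s_3=t^{-\alpha^\vee-\gamma^\vee}.\]

The image of $X$ in $Gr$ lies in the intersection of two opposite semi-infinite orbits whose coweights differ by $\alpha^\vee+\gamma^\vee$. That intersection has pure dimension $2$. Its components are counted by Kostant's partition function \cite{MV, Kam}, so it is irreducible. Its preimage in $Fl$ is irreducible of dimension $8$.

The $T$-orbit of the image of $g$ in $Gr$ has dimension $2$. So $T\cdot g\Omega\subset X$ has dimension $8$. Hence $X$ is dense in this preimage, and is irreducible.

\medskip\noindent\emph{Step 4: two foldings.} The divisor $P_{24}=0$ meets $\Omega$. Choose $F,F'\in\Omega$ with $P_{24}(F)\ne0$ and $P_{24}(F')=0$. Then $F$ is opposite to $s_2Bs_2$ and $F'$ is not. The chamber $s_2C$ meets $Q$, so $\varphi_{gF}\neq\varphi_{gF'}$ by \eqref{exfold}. Both foldings go from $x$ to $y$ and are regular at every facet. Since $X$ is irreducible, they cannot both give components.

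To put this in the form of Theorem \ref{introD}, choose a translate $a$ of $A_0$ which is deep in the dominant chamber. Then $X=O_a^x\cap S_{w_0}^y$ by Lemma \ref{deep}, and the two foldings still differ on $[a,\infty_{w_0}]$. Translating $a$ back to $A_0$ completes the proof. \qed

\section{Connections with Demazure modules and the central degeneration}

In this section $k=\mathbb C$. Let $I^\lambda\cap S_{w_0}^\mu$ be a nonempty intersection in $Gr$. Let $I^x$ and $S_{w_0}^y$ be the generic lifts of the two orbits to $Fl$.

\begin{corollary}\label{iwahori}
The Iwahori MV cycles of $I^\lambda\cap S_{w_0}^\mu$ are in bijection with the regular foldings of $[A_0,\infty_{w_0}]$ from $x$ to $y$ having the largest number of folds. The cycle attached to $\varphi$ is $\pi(Z(\varphi))$.
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{GGMSthm}, taking preimages matches these cycles with the components of $\overline{I^x\cap S_{w_0}^y}$. By Theorem \ref{regthm}, it is enough to know that $I^\lambda\cap S_{w_0}^\mu$ is equidimensional. This is part of \cite[Theorem 6.1]{Zhou}. Here is a short argument.

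Let $Gr^\lambda$ be the $G(\mathcal O)$-orbit containing $I^\lambda$. It fibers over a partial flag variety $G/P$, and $I^\lambda$ is the preimage of a $B$-orbit, say of codimension $j$. The variety $S=Gr^\lambda\cap S_{w_0}^\mu$ has pure dimension $n$ for some $n$ \cite{MV}. Since $Gr^\lambda$ is smooth, every component of $I^\lambda\cap S$ has dimension at least $n-j$.

On the other hand, $S$ is stable under $N_{w_0}$, so its fibers over any one $N_{w_0}$-orbit in $G/P$ are isomorphic. A $B$-orbit meets each $N_{w_0}$-orbit transversally. Hence $\dim(I^\lambda\cap S)\le n-j$.
\end{proof}

By \cite[Corollary 6.2]{Zhou}, which rests on a theorem of Schwer, these cycles are counted by a weight multiplicity of a Demazure module for the Langlands dual group. The same multiplicity therefore counts the foldings in Corollary \ref{iwahori}.

Finally, consider the central degeneration of an MV cycle $S$. Each component $S'$ of its limit is an irreducible $T$-stable subvariety of $Fl$ of dimension $\dim S$. Zhou shows that $S'$ lies in the closure of a GGMS stratum, and that it need not be a generalized MV cycle \cite[Section 5]{Zhou}. Our results give a test which uses only its polytope.

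\begin{corollary}
Let $\varphi$ be the farthest vertex map of $\Pol(S')$, restricted to $[A_0,\infty_{w_0}]$. Suppose it goes from $x$ to $y$, and put $X=I^x\cap S_{w_0}^y$. If $S'$ is a generalized MV cycle for $(A_0,\infty_{w_0})$, then $\varphi$ is regular and
\[2\dim S=e_X+f(\varphi).\]
Conversely, if these two conditions hold, then $S'=Z(\varphi)$. In that case $S'$ is the closure of a smooth GGMS stratum, and no other component of the limit has the same polytope.
\end{corollary}

\begin{proof}
By Proposition \ref{introB}, $\varphi$ is the restriction of $\varphi_{S'}$, and a general point of $S'$ lies in $X$. The first assertion is then Theorem \ref{regthm}(2) and (3). If $\varphi$ is regular, a general point of $S'$ lies in $Y(\Gamma,\varphi)$, so $S'\subset Z(\varphi)$. Equality of dimensions gives $S'=Z(\varphi)$. The same argument applies to any component of the limit with the same polytope.
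\end{proof}

Theorem \ref{regthm} gives a necessary condition and a sufficient condition for a folding to come from a generalized MV cycle. Theorem \ref{introD} shows that closing the gap needs more than regularity at each facet.

\begin{question}\label{question}
Is there a combinatorial criterion for $Z(\varphi)$ to be an irreducible component of $\overline X$? Is the set of such $\varphi$ independent of the field $k$?
\end{question}

\end{document}
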